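\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\F{{\mathbb F}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\wh{\widehat}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Free group actions on compact groups: Yuzvinskii's formula, $L^2$-torsion and measures of maximal $f$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
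\maketitle

\begin{abstract}
We prove Yuzvinskii's addition formula for the $f$-invariant of an action of a free group or semigroup on an arbitrary compact metrizable group, as conjectured by L. Bowen. We then compute the $f$-invariant of every action of a nonabelian free group by automorphisms of a compact abelian group for which it is defined. If the dual module is finitely generated, the answer is its $L^2$-torsion or $-\infty$, and Haar measure on some closed subgroup maximizes the $f$-invariant among all invariant measures. In general the answer is a lower limit over finitely generated submodules.
\end{abstract}

\section{Introduction}

An automorphism of a compact group preserves Haar measure, so it has a Kolmogorov--Sinai entropy. This number is usually computed by cutting the group into an invariant subgroup and a quotient. Yuzvinskii's formula says that the entropies of the two pieces add up to the entropy of the whole.

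For actions of a nonabelian free group $G$, such a formula requires an entropy that can be negative. Indeed, Ornstein and Weiss [OW87] observed that when $G$ has rank $2$, the quotient of $(\Z/2\Z)^G$ by the constants is $(\Z/2\Z\times\Z/2\Z)^G$. Bowen's $f$-invariant [Bo10a] gives the constants the required value $-\log 2$, and in [Bo10b] Bowen conjectured that it satisfies Yuzvinskii's formula for every compact group. In this paper we prove the conjecture and use it to evaluate the $f$-invariant of algebraic actions. We begin with the amenable theory that serves as our model.

\subsection{Classical results}

For a countable left $\Z G$-module $M$, let $\wh M$ be the compact group of homomorphisms $M\to\T=\R/\Z$, with the action $(T_gx)(a)=x(g^{-1}a)$. Every action of a countable group $G$ by automorphisms of a compact metrizable abelian group has this form. Compact groups and their coset spaces carry Haar probability measure unless another measure is named.

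\begin{thm}\label{thm:classical}
Let a countable amenable group $G$ act by automorphisms on a compact metrizable group $\cG$.
\begin{enumerate}
\item If $\cN$ is a closed normal invariant subgroup then $h(\cG)=h(\cG/\cN)+h(\cN)$.
\item If $\cG=\wh M$ has finite entropy and $M$ has a finite resolution by finitely generated free modules, then $h(\cG)$ is the $L^2$-torsion $\rho^{(2)}(M)$.
\item Haar measure has maximal entropy among invariant probability measures on $\cG$.
\item If $\cG=\wh M$ then $h(\cG)=\sup_L h(\wh L)$, over finitely generated submodules $L\subset M$.
\end{enumerate}
\end{thm}

Item (1) is due to Yuzvinskii [Yu65] for $\Z$, and Thomas [Th71] extended it to skew products. See [LSW90] for $\Z^d$ and [Li12] for amenable groups, a case obtained independently by Lind and Schmidt. Item (2) is the theorem of Li and Thom [LT14]. Item (3) is due to Berg [Be69] for $\Z$ and to Deninger [De06] in general. Item (4) is the continuity of entropy under inverse limits. We will prove a free group counterpart of each item.

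\subsection{Free groups and semigroups}

Let $G=\langle s_1,\ldots,s_r\rangle$ be a free group or a free semigroup with identity. A {\bf system} is an action $T$ of $G$ by measure-preserving maps of a standard probability space $(X,\cB_X,\mu)$. For a partition $\alpha$ of finite Shannon entropy, put $\alpha^n=\bigvee_{|g|\le n}T_g^{-1}\alpha$ and let $\alpha^G$ be the $\sigma$-algebra generated by all the $\alpha^n$. For a sub-$\sigma$-algebra $\cF$, put
\begin{eqnarray*}
F(\alpha|\cF)&:=&(1-2r)H(\alpha|\cF)+\sum_{i=1}^r H(\alpha\vee T_{s_i}^{-1}\alpha|\cF),\\
f(\alpha|\cF)&:=&\inf_n F(\alpha^n|\cF).
\end{eqnarray*}
We omit $\cF$ when it is trivial. If $\alpha^G=\cB_X$ then $f(\alpha)$ is the {\bf $f$-invariant} $f(X)$ of [Bo10a]. Our results take a cleaner form if the generating partition is allowed to use auxiliary randomness.

\begin{defn}\label{defn:stable}
A {\bf stable generator} for a system $X$ is a pair $(W,\alpha)$, where $W$ is a system and $\alpha$ is a finite-entropy partition of the direct product $W\times X$ with $\alpha^G\vee\cB_W=\cB_{W\times X}$. If there is one, we set $f(X):=f(\alpha|\cB_W)\in[-\infty,\infty)$.
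\end{defn}

We check in \S\ref{sec:relative} that this does not depend on $(W,\alpha)$. Since $W$ may be a point, it extends Bowen's definition. Here is the main result.

\begin{thm}\label{thm:yuz}
Let $G$ be a free group or semigroup of finite rank, acting by continuous surjective endomorphisms $T_g$ on a compact metrizable group $\cG$. Let $\cN<\cG$ be a closed subgroup, not necessarily normal, with $T_g\cN=\cN$ for all $g$. If $\cG$ has a stable generator then so does $\cN$. If $\cG/\cN$ has one as well, then
$$f(\cG)=f(\cG/\cN)+f(\cN).$$
In particular, this formula holds whenever the three actions have finite-entropy generating partitions.
\end{thm}

Surjectivity is just the condition that Haar measure be preserved, so the last sentence is the conjecture of [Bo10b]. That paper states the formula for totally disconnected groups, Lie groups and finite-dimensional connected abelian groups, but its proof contains an error [BG13]. The best previous result that we know of is due to Bowen and Gutman [BG14]. They prove the formula for free groups and normal $\cN$ in two cases: when $\cG$ is a Lie group, and when $\cN$ is totally disconnected and the cosets of some open normal subgroup of $\cN$ form a generating partition. We also prove the skew-product form of the conjecture (theorem \ref{thm:skew}).

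The earlier arguments, following [Yu65, Th71], need partitions of the group that are nearly translation invariant. This is the source of their restrictions. We use instead the familiar fact that a group extension becomes a direct product when it is pulled back to itself.

\subsection{The $f$-invariant of an algebraic action}

Now let $G$ be a free group of rank $r\ge2$. Write $b_i(M)$ for the $i$-th $L^2$-Betti number of a $\Z G$-module $M$. These numbers and the $L^2$-torsion are reviewed in \S\ref{sec:modules}.

\begin{thm}\label{thm:torsion}
Let $M$ be a finitely generated $\Z G$-module with $b_0(M)=0$. Then $\wh M$ has a stable generator. If $M$ is finitely presented and $b_1(M)=0$, then $\rho^{(2)}(M)$ is defined and
$$f(\wh M)=\rho^{(2)}(M).$$
In every other case $f(\wh M)=-\infty$.
\end{thm}

Hayes [Ha16] proved that the $f$-invariant is the logarithm of a Fuglede--Kadison determinant when $M$ is presented by a square matrix, and he gave an upper bound for rectangular matrices. Our proof uses his equality. He also pointed out that a fully general addition formula, together with the methods of [LT14], would identify the $f$-invariant with $L^2$-torsion. Free modules have no $f$-invariant, so we work with a filtration of $M$ rather than with a resolution.

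Haar measure need not maximize the $f$-invariant: a nontrivial finite group has negative $f$-invariant, whereas the point mass at the identity has $f$-invariant zero. Passing to a subgroup turns out to be the only correction needed.

\begin{thm}\label{thm:max}
Let $M$ be a finitely generated $\Z G$-module with $b_0(M)=0$. Then $(\wh M,\mu)$ has a stable generator for every invariant Borel probability measure $\mu$, and $\sup_\mu f(\wh M,\mu)$ is attained by Haar measure on a closed invariant subgroup.
\end{thm}

A relative form of this theorem lets us treat all countable modules.

\begin{thm}\label{thm:limit}
Let $M$ be a countable $\Z G$-module such that $\wh M$ has a stable generator (for example, a finite-entropy generating partition). Then $b_0(M)=0$, the set $\cS(M)$ of finitely generated submodules $L\subset M$ with $b_0(L)=0$ is directed with union $M$, and
$$f(\wh M)=\sup_{L_0\in\cS(M)}\ \inf_{L_0\subset L\in\cS(M)} f(\wh L).$$
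\end{thm}

Together, theorems \ref{thm:torsion} and \ref{thm:limit} express $f(\wh M)$ in terms of the module whenever it is defined. They also show that for finitely generated $M$, it is defined exactly when $b_0(M)=0$. We do not determine which infinitely generated modules have duals with a stable generator.

\subsection{Organization}

\S\ref{sec:notation} fixes notation. \S\ref{sec:relative} develops the relative $f$-invariant, and \S\ref{sec:yuz} proves theorem \ref{thm:yuz}. \S\ref{sec:modules} collects the algebra that we need. \S\ref{sec:generator} constructs stable generators and \S\ref{sec:euler} relates $F$ to Euler characteristics. Theorems \ref{thm:torsion}, \ref{thm:max} and \ref{thm:limit} are proven in \S\ref{sec:torsion}, \S\ref{sec:max} and \S\ref{sec:limit}. \S\ref{sec:examples} contains three examples.

\section{Notation}\label{sec:notation}

Let $S=\{s_1^{\pm1},\ldots,s_r^{\pm1}\}$ in the group case and $S=\{s_1,\ldots,s_r\}$ in the semigroup case, and let $|g|$ be word length with respect to $S$. For finite $Q\subset G$ put $\alpha^Q=\bigvee_{q\in Q}T_q^{-1}\alpha$. Thus $T_s^{-1}\alpha^Q=\alpha^{Qs}$.

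Partitions are countable and have finite entropy. A map to a finite set is identified with its partition into level sets. Partitions and $\sigma$-algebras are taken modulo null sets, and they keep their names when pulled back to an extension. The $\sigma$-algebra generated by a map $x$ is $\sigma(x)$.

\section{The relative $f$-invariant}\label{sec:relative}

We need the Abramov--Rohlin formula of [Bo10b, BG13] relative to a base that need not have a finite-entropy generator, and for semigroups as well as groups. The method of splittings comes from [Bo10a, Bo10b]. We include the short proofs.

\begin{defn}
A sub-$\sigma$-algebra $\cF\subset\cB_X$ is {\bf admissible} if $\mu(T_g^{-1}A|\cF)=\mu(A|\cF)\circ T_g$ a.e. for all $g\in G$ and $A\in\cB_X$.
\end{defn}

If $\cF$ is admissible then $T_g^{-1}\cF\subset\cF$ and $H(T_g^{-1}\alpha|\cF)=H(\alpha|\cF)$. The trivial and full $\sigma$-algebras are admissible. If $G$ is a group, so is every invariant $\sigma$-algebra. If $G$ acts on a product measure space $X\times Z$ by maps $(x,z)\mapsto(T_gx,V_{g,x}z)$ with every $V_{g,x}$ measure-preserving, then $\cB_X$ is admissible by Fubini's theorem.

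\begin{lem}\label{lem:splitting}
Let $\cF$ be admissible, let $\beta$ be coarser than $\alpha$ and let $t\in S$. Then $\alpha'=\alpha\vee T_t^{-1}\beta$ satisfies $F(\alpha'|\cF)\le F(\alpha|\cF)$.
\end{lem}

\begin{proof}
Let $\Delta=H(\alpha'|\cF)-H(\alpha|\cF)$. For $s\in\{s_1,\ldots,s_r\}$,
\begin{eqnarray*}
&&H(\alpha'\vee T_s^{-1}\alpha'|\cF)-H(\alpha\vee T_s^{-1}\alpha|\cF)\\
&&\qquad\le H(\alpha'|\alpha\vee T_s^{-1}\alpha\vee\cF)+H(T_s^{-1}\alpha'|\alpha\vee T_s^{-1}\alpha\vee\cF).
\end{eqnarray*}
Each term on the right is at most $\Delta$; for the second, this uses admissibility. The first vanishes if $t=s$ and the second vanishes if $t=s^{-1}$. Summing over $s$ gives $F(\alpha'|\cF)-F(\alpha|\cF)\le(1-2r)\Delta+(2r-1)\Delta=0$.
\end{proof}

\begin{prop}\label{prop:AR}
If $\cF$ and $\cF'=\cF\vee\beta^G$ are admissible then
$$f(\alpha\vee\beta|\cF)=f(\beta|\cF)+f(\alpha|\cF').$$
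\end{prop}

\begin{proof}
The partition $\alpha^{n+1}$ is obtained from $\alpha^n$ by joining the partitions $T_t^{-1}\alpha^n$, $t\in S$, one at a time. So by lemma \ref{lem:splitting}, the infima defining the three terms are decreasing limits, and $a_{n,m}=F(\alpha^n\vee\beta^m|\cF)$ is nonincreasing in each index. Hence
$$f(\alpha\vee\beta|\cF)=\lim_n a_{n,n}=\lim_n\lim_m a_{n,m}.$$
On the other hand,
\begin{eqnarray*}
a_{n,m}&=&F(\beta^m|\cF)+(1-2r)H(\alpha^n|\beta^m\vee\cF)\\
&&+\sum_{i=1}^rH(\alpha^n\vee T_{s_i}^{-1}\alpha^n|\beta^m\vee T_{s_i}^{-1}\beta^m\vee\cF).
\end{eqnarray*}
The $\sigma$-algebras $\beta^m\vee\cF$ and $\beta^m\vee T_{s_i}^{-1}\beta^m\vee\cF$ increase to $\cF'$. By martingale convergence, $\lim_m a_{n,m}=f(\beta|\cF)+F(\alpha^n|\cF')$. Now let $n\to\infty$.
\end{proof}

Let $\cF\subset\cE$ be admissible. We say $\cE$ is {\bf finitely generated over} $\cF$ if $\cE=\cF\vee\alpha^G$ for some finite-entropy $\alpha$, and then we put $f(\cE|\cF):=f(\alpha|\cF)$. If $\beta$ is another such partition then $f(\alpha|\cE)=f(\beta|\cE)=0$, so the proposition gives $f(\beta|\cF)=f(\alpha\vee\beta|\cF)=f(\alpha|\cF)$. Thus $f(\cE|\cF)$ is well-defined. By subadditivity of entropy,
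\begin{equation}\label{eqn:bound}
f(\cE|\cF)\le F(\alpha|\cF)\le H(\alpha|\cF).
\end{equation}
If $\cF\subset\cF'\subset\cE$ are admissible and each is finitely generated over the preceding one, the proposition reads
\begin{equation}\label{eqn:chain}
f(\cE|\cF)=f(\cF'|\cF)+f(\cE|\cF').
\end{equation}
Finally, let $W$ be any system. In $W\times X$ the $\sigma$-algebras $\cF\vee\cB_W$ and $\cE\vee\cB_W$ are admissible, as one checks on rectangles. By independence,
\begin{equation}\label{eqn:indep}
f(\cE\vee\cB_W|\cF\vee\cB_W)=f(\cE|\cF).
\end{equation}
This justifies definition \ref{defn:stable}: two stable generators $(W,\alpha)$ and $(W',\alpha')$ both give the value $f(\cB_{W\times W'\times X}|\cB_{W\times W'})$. It also shows that $W$ may always be replaced by its product with another system.

\section{Yuzvinskii's addition formula}\label{sec:yuz}

As in [Th71, Bo10b], we deduce the addition formula from a theorem about skew products.

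\begin{defn}
Let $X$ be a system, and let $G$ act on a compact metrizable group $\Gamma$ by continuous surjective endomorphisms $U_g$. A {\bf cocycle} is a measurable map $\phi:G\times X\to\Gamma$ with $\phi(g_2g_1,x)=U_{g_2}(\phi(g_1,x))\,\phi(g_2,T_{g_1}x)$. The {\bf skew product} $X\times_\phi\Gamma$ is the product measure space $X\times\Gamma$ with the action
$$S_g(x,\gamma)=\big(T_gx,\,U_g(\gamma)\phi(g,x)\big).$$
\end{defn}

\begin{thm}\label{thm:skew}
If $X\times_\phi\Gamma$ has a stable generator $(W,\alpha)$, then $\Gamma$ has a stable generator and $f(\Gamma)\le H(\alpha)$. If $X$ has a stable generator as well, then
$$f(X\times_\phi\Gamma)=f(X)+f(\Gamma).$$
\end{thm}

The point of the proof is that the skew product itself can serve as the auxiliary system for $\Gamma$.

\begin{lem}\label{lem:pullback}
Let $Y=X\times_\phi\Gamma$. If $\cB_Y$ is finitely generated over $\cB_X$, then $\Gamma$ has a stable generator and $f(\Gamma)=f(\cB_Y|\cB_X)$.
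\end{lem}

\begin{proof}
Give $Y\times\Gamma$ the direct product action $S_g\times U_g$. On this space, $\cB_Y$ denotes the $\sigma$-algebra of the first factor. Define
$$\psi:Y\times\Gamma\to Y,\qquad\psi\big((x,\gamma),\delta\big)=(x,\delta\gamma).$$
Because $U_g$ is a homomorphism,
$$\psi\big(S_g(x,\gamma),U_g\delta\big)=\big(T_gx,\,U_g(\delta\gamma)\phi(g,x)\big)=S_g\psi\big((x,\gamma),\delta\big).$$
So $\psi$ is equivariant. For fixed $(x,\gamma)$, the element $\delta\gamma$ is Haar distributed. Hence $\psi$ preserves measure, and every partition $\xi$ of $Y$ satisfies
\begin{equation}\label{eqn:fibre}
H(\psi^{-1}\xi|\cB_Y)=\int H(\xi_x)\,d\mu(x)=H(\xi|\cB_X),
\end{equation}
where $\xi_x$ is the partition that $\xi$ induces on $\{x\}\times\Gamma$.

Choose $\alpha$ with $\alpha^G\vee\cB_X=\cB_Y$. The $\sigma$-algebra $(\psi^{-1}\alpha)^G\vee\cB_Y$ contains $\psi^{-1}(\alpha^G\vee\cB_X)$. So $x$, $\gamma$ and $\delta\gamma$ are measurable with respect to it, and therefore so is $\delta$. Thus $(Y,\psi^{-1}\alpha)$ is a stable generator for $\Gamma$. Applying (\ref{eqn:fibre}) to $\alpha^n$ and $\alpha^n\vee S_{s_i}^{-1}\alpha^n$ gives
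$$f(\Gamma)=f(\psi^{-1}\alpha|\cB_Y)=f(\alpha|\cB_X).\qedhere$$
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:skew}]
Let $Y=X\times_\phi\Gamma$. Then $W\times Y$ is a skew product over $W\times X$ with fiber $\Gamma$, and $\alpha$ generates $\cB_{W\times Y}$ over $\cB_{W\times X}$. By the lemma and (\ref{eqn:bound}), $\Gamma$ has a stable generator and
$$f(\Gamma)=f(\cB_{W\times Y}|\cB_{W\times X})\le H(\alpha).$$
If $X$ has a stable generator, we may enlarge $W$ so that $\cB_{W\times X}$ is finitely generated over $\cB_W$. The formula is then (\ref{eqn:chain}) for $\cB_W\subset\cB_{W\times X}\subset\cB_{W\times Y}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:yuz}]
Inversion identifies $\cG/\cN$ equivariantly with the space $X$ of cosets $\cN\gamma$. Choose a Borel section $c:X\to\cG$. Then $\phi(g,x)=T_g(c(x))\,c(T_gx)^{-1}$ is a cocycle with values in $\cN$. The map $(x,k)\mapsto k\,c(x)$ is a measure space isomorphism $X\times\cN\to\cG$, and
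$$T_g\big(k\,c(x)\big)=T_g(k)\,\phi(g,x)\,c(T_gx).$$
So $\cG$ is isomorphic to $X\times_\phi\cN$ and theorem \ref{thm:skew} applies.
\end{proof}

\section{Modules over free group rings}\label{sec:modules}

For the rest of the paper, $G$ is a free group of rank $r\ge2$ and $R=\Z G$. Modules are countable left modules and elements of $R^d$ are rows. For a $d\times d$ matrix $h$ over $R$, let $M_h=R^d/R^dh$.

If $L\subset M$ is a submodule then $\wh{M/L}$ is a closed invariant subgroup of $\wh M$ with quotient $\wh L$. So the previous section gives the following.

\begin{cor}\label{cor:modules}
If $\wh M$ has a stable generator $(W,\alpha)$, then $\wh{M/L}$ has a stable generator and $f(\wh{M/L})\le H(\alpha)$. If $\wh L$ has one too, then $f(\wh M)=f(\wh L)+f(\wh{M/L})$.
\end{cor}

\subsection{Review}

We use the following known results.

\begin{enumerate}
\item[(A)] If $k$ is a field, every submodule of a free $kG$-module is free [Co64, Le69]. Ranks are well-defined because of the augmentation $kG\to k$. For $V=(kG)^d/A$ put $\chi(V)=d-\rank A\in\Z\cup\{-\infty\}$. By Schanuel's lemma this depends only on $V$. It is finite exactly when $V$ is finitely presented.

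\item[(B)] Finitely generated projective $R$-modules are free [Ba64].

\item[(C)] The division closure $\cD$ of $\Q G$ in the algebra of operators affiliated to the group von Neumann algebra is a division ring, and it is the universal field of fractions of $\Q G$. Thus an $\ell\times d$ matrix over $\Q G$ that has rank $m$ over $\cD$ is the product of an $\ell\times m$ matrix and an $m\times d$ matrix over $\Q G$. See [Lin93], and [JZ21] for rational coefficients.
\end{enumerate}

The $L^2$-Betti numbers of $M$ are $b_i(M)=\dim_\cD\Tor_i^R(\cD,M)$. If $M=R^d/A$ then by (A), $b_0(M)$ and $b_1(M)$ are the dimensions of the cokernel and kernel of $\cD\otimes_{\Q G}\Q A\to\cD^d$, and the higher ones vanish. In particular
\begin{equation}\label{eqn:euler}
b_0(M)=d-\dim_\cD\cD A,\qquad b_0(M)-b_1(M)=\chi(\Q\otimes M).
\end{equation}
A square matrix over $R$ is {\bf nonsingular} if it is invertible over $\cD$. It then acts injectively on $\ell^2(G)^d$. A module is {\bf acyclic} if it has a finite resolution by finitely generated free modules and $b_0=b_1=0$.

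\begin{enumerate}
\item[(D)] On nonsingular matrices over $R$, the Fuglede--Kadison determinant is multiplicative and satisfies $1\le\det h<\infty$ [Lu02, theorems 3.14 and 13.3].

\item[(E)] If $M$ is acyclic, with a resolution as above whose differentials are $\partial_1,\partial_2,\ldots$, its {\bf $L^2$-torsion} is $\rho^{(2)}(M)=\sum_j(-1)^{j+1}\log\det\partial_j$. Here each determinant is taken on the orthogonal complement of the kernel. This real number does not depend on the resolution and is additive in short exact sequences of acyclic modules. See [Lu02, theorem 3.35 and chapter 13] and [LT14]. For nonsingular $h$ we have $\rho^{(2)}(M_h)=\log\det h$. In particular $\rho^{(2)}(\F_pG)=\log p$.

\item[(F)] If $h$ is nonsingular and $\wh{M_h}$ has a finite generating partition, then $f(\wh{M_h})=\log\det h$. This is contained in Hayes' theorem on the $f$-invariant [Ha16].
\end{enumerate}

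If $L\subset M$ is acyclic, then $M$ is acyclic if and only if $M/L$ is. This follows from the mapping cone, the horseshoe lemma and the long exact sequence for $\Tor$.

\subsection{Saturated submodules}

\begin{lem}\label{lem:saturation}
\begin{enumerate}
\item Let $C\subset(\Q G)^d$ be a submodule with a basis of $m$ vectors that are linearly independent over $\cD$. Then $C\cap R^d=R^mh$ for an $m\times d$ matrix $h$ whose rows are linearly independent over $\cD$.
\item For any submodule $A\subset R^d$, the module $\cD A\cap R^d$ has this form, with $m=\dim_\cD\cD A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume $m>0$. Clearing denominators, choose a matrix $h$ over $R$ whose rows are a basis of $C$. Fix a set $J$ of $m$ columns such that the submatrix $h_J$ is nonsingular. Let $L=R^mh$. If $L\ne C\cap R^d$, there is a prime $p$ such that $L'=\{a\in R^d:pa\in L\}$ is strictly larger than $L$.

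The reduction map $L\to(\F_pG)^d$ has kernel $pL'$. By (A), $L/pL'\cong(\F_pG)^\ell$ for some $\ell$. So the surjection $L/pL\to L/pL'$ splits, and its kernel $pL'/pL\cong L'/L$ is a free $\F_pG$-module of rank $m-\ell\ge1$. Schanuel's lemma gives $pL'\oplus R^\ell\cong L\oplus pR^\ell$. By (B), $L'\cong pL'$ is free of rank $m$.

Let the rows of $h'$ be a basis of $L'$. They are again a basis of $C$. Write $h=uh'$. Since $h_J=uh'_J$, both $u$ and $h'_J$ are nonsingular. Also $M_u\cong L'/L$, so $\det u=p^{m-\ell}$ by (E). Hence $\det h'_J\le\frac12\det h_J$. By (D), we can replace $h$ with $h'$ only finitely many times. When the process stops, $R^mh=C\cap R^d$.

(2) The module $C=\cD A\cap(\Q G)^d$ is free by (A). Let the rows of $c$ be any $\ell$ members of a basis of $C$, and let $k$ be the rank of $c$ over $\cD$. By (C), $c=uv$ over $\Q G$, where $v$ has $k$ rows. Comparing dimensions shows that $c$ and $v$ have the same row space over $\cD$. So the rows of $v$ lie in $C$. Projecting $C$ onto the span of the $\ell$ chosen basis vectors, we see that $(\Q G)^\ell$ is generated by $k$ elements. Thus $k=\ell$. So a basis of $C$ is linearly independent over $\cD$. Its $\cD$-span is $\cD A$, and (1) applies.
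\end{proof}

\section{A generator for all invariant measures}\label{sec:generator}

Let $W_0=(\Z/2\Z)^G=\wh{\F_2G}$, a Bernoulli shift with $f(W_0)=\log2$ [Bo10a]. This one auxiliary system suffices for all finitely generated modules.

\begin{prop}\label{prop:generator}
Let $M$ be finitely generated with $b_0(M)=0$, and let $X=\wh M$. There is a Borel map $\gamma$ from $W_0\times X$ to a finite set with the following properties.
\begin{enumerate}
\item For every invariant probability measure $\mu$ on $X$, $\gamma$ generates $W_0\times(X,\mu)$.
\item For every probability measure $\kappa$ on $X$ and a.e. $w\in W_0$, the map $\gamma(w,\cdot)$ is locally constant at $\kappa$-a.e. point.
\end{enumerate}
\end{prop}

We lift a point to a real sequence and record its integer image under a relation matrix, which is a standard coding (see for example [ES97]). We also record a random rounding of the lift. The rounding errors are independent, so they can be recovered by $\ell^2$ methods. Hayes uses $\ell^2$ convolution of independent variables in a related way in [Ha21].

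\begin{proof}
Write $M=R^d/A$ and let $e_1,\ldots,e_d$ be the standard basis of $R^d$. By (\ref{eqn:euler}) there is a nonsingular matrix $h=\sum_{u\in G}h_uu$ with rows in $A$. It acts on column-valued functions on $G$ by $(hv)_g=\sum_uh_uv_{gu}$. On $\ell^2(G)^d$ this is the regular representation, up to the change of variable $g\mapsto g^{-1}$, so it is injective there. Identify $x\in X$ with the point of $(\T^d)^G$ given by $x_{g,j}=x(ge_j)$. Then $G$ acts by left shifts and $hx=0$.

The Ornstein--Weiss map $w\mapsto(w_g+w_{gs_1},\,w_g+w_{gs_2})_{g\in G}$ is a factor map $W_0\to W_0\times W_0$ [OW87]. Applying it repeatedly to the last factor shows that $W_0$ factors onto $W_0^\N$. So there are equivariant functions $\tau,t\in([0,1)^d)^G$ of $w$ whose coordinates are jointly independent and uniform. Let $\tilde x_{g,j}$ be the lift of $x_{g,j}$ to $[\tau_{g,j},\tau_{g,j}+1)$, and put
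$$y_{g,j}=\lfloor\tilde x_{g,j}+t_{g,j}\rfloor,\qquad z=h\tilde x,\qquad\gamma(w,x)=(w_e,y_e,z_e).$$
Both $y$ and $z$ are integer-valued and uniformly bounded, so $\gamma$ has finite range. The map $\gamma(w,\cdot)$ is locally constant at $x$ unless some $x_{g,j}$ equals $\tau_{g,j}$ or $-t_{g,j}$ modulo $1$. For fixed $x$ this has probability zero, so (2) follows from Fubini's theorem.

For (1), note that $w$, $y$ and $z$ are $\gamma^G$-measurable. Let $\eta=y-\tilde x$. Given $x$ and $\tau$, the coordinates of $\eta$ are independent, have mean zero and are bounded by $1$. For a row $a=\sum_ua_uu\in(\R G)^d$, write $a\cdot v=\sum_ua_uv_u$. Then $(ah)\cdot v=a\cdot(hv)$. Since $h$ is injective on $\ell^2(G)^d$, the rows $ah$ are dense in the real Hilbert space $\ell^2(G)^d$. Fix $j$ and choose $a_n$ with $\|a_nh-e_j\|_2\to0$. As $hy-z=h\eta$,
$${\mathbb E}\,\big|a_n\cdot(hy-z)-\eta_{e,j}\big|^2={\mathbb E}\,\big|(a_nh-e_j)\cdot\eta\big|^2\le\|a_nh-e_j\|_2^2\to0.$$
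So $\eta_{e,j}$ is $\gamma^G$-measurable. By equivariance, so are $\eta$ and $\tilde x=y-\eta$.
\end{proof}

\begin{cor}\label{cor:det}
If $M$ is finitely generated and $b_0(M)=0$, then $(\wh M,\mu)$ has a stable generator for every invariant $\mu$. For every nonsingular $h$, $f(\wh{M_h})=\log\det h$.
\end{cor}

\begin{proof}
The pair $(W_0,\gamma)$ is a stable generator. The system $W_0\times\wh{M_h}$ is dual to the module presented by the block matrix $2\oplus h$, and $\gamma$ is a finite generating partition for it. By (F), its $f$-invariant is $\log2+\log\det h$. By (\ref{eqn:chain}), it is also $\log2+f(\wh{M_h})$.
\end{proof}

\section{Euler characteristics}\label{sec:euler}

In two situations the $f$-invariant can be found by counting dimensions.

\begin{prop}\label{prop:euler}
\begin{enumerate}
\item If $V$ is a finitely generated $\F_pG$-module then $f(\wh V)=\chi(V)\log p$.
\item If $M$ is a finitely generated $R$-module with $b_0(M)=0<b_1(M)$ then $f(\wh M)=-\infty$.
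\end{enumerate}
\end{prop}

Let $k$ be a field. For a finite-dimensional subspace $E$ of a $kG$-module, put $E_n=\sum_{|g|\le n}gE$ and
$$\Phi(E):=(1-2r)\dim E+\sum_{i=1}^r\dim(E+s_i^{-1}E)=\dim E-\sum_{i=1}^r\dim(E\cap s_i^{-1}E).$$
The next lemma is a variant of the Schreier formula of [Le69]. The analogy between $F$ and such Euler characteristics is also used in [Sh26].

\begin{lem}\label{lem:linear}
If $E$ generates the $kG$-module $V$, then $\Phi(E_n)$ is nonincreasing in $n\ge0$ and tends to $\chi(V)$.
\end{lem}

\begin{proof}
Monotonicity follows from the proof of lemma \ref{lem:splitting}, with dimension and sum in place of entropy and join. Write $V=(kG)^d/A$, where the standard basis maps to a basis $v_1,\ldots,v_d$ of $E$.

{\bf Case 1}. Suppose $A$ is finitely generated. Define a map of free $kG$-modules
$$\partial:\bigoplus_{i=1}^rkG\otimes_k(E_n\cap s_i^{-1}E_n)\to kG\otimes_kE_n$$
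by $\partial(g\otimes v)=gs_i\otimes v-g\otimes s_iv$ on the $i$-th summand. Regard this $g\otimes v$ as sitting on the edge $\{g,gs_i\}$ of the Cayley tree. A nonzero element of the domain is supported on a finite set of edges. Some vertex meets exactly one of them, and the image is nonzero at that vertex. So $\partial$ is injective, and its cokernel $V'$ has $\chi(V')=\Phi(E_n)$.

In $V'$ we have $t\otimes v=1\otimes tv$ whenever $t\in S$ and $v,tv\in E_n$. By induction on $|g|$, we get $g\otimes v_j=1\otimes gv_j$ for $|g|\le n$. So the elements $1\otimes v_j$ generate $V'$ and satisfy every relation in $A$ that is supported in the ball of radius $n$. For large $n$, it follows that $v_j\mapsto1\otimes v_j$ defines a surjection $V\to V'$. The map $g\otimes v\mapsto gv$ is a left inverse. Hence $V'\cong V$ and $\Phi(E_n)=\chi(V)$.

{\bf Case 2}. Suppose $A$ has infinite rank. Let $P=k^d\subset(kG)^d$ and $K(n)=A\cap P_n$. Then $\dim E_n=\dim P_n-\dim K(n)$, while
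$$\dim(E_n+s_i^{-1}E_n)\le\dim(P_n+s_i^{-1}P_n)-\dim\big(K(n)+s_i^{-1}K(n)\big).$$
So $\Phi(E_n)\le\Phi(P_n)-\Phi(K(n))$. By monotonicity, $\Phi(P_n)\le d$. The module generated by $K(n)$ is free of some finite rank $m_n$, so $\Phi(K(n))\ge m_n$ by case 1 and monotonicity. Any $\ell$ members of a basis of $A$ lie in $K(n)$ for large $n$, and projecting onto their span shows that then $m_n\ge\ell$. Thus $\Phi(E_n)\le d-m_n\to-\infty$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:euler}]
(1) Let $E$ be a finite generating subspace of $V$, and partition $\wh V$ according to the restriction of a character to $E$. This partition $\alpha$ generates, and $H(\alpha^Q)=\dim(\sum_{q\in Q}q^{-1}E)\log p$. So $F(\alpha^n)=\Phi(E_n)\log p$ and the lemma applies.

(2) Use the notation of proposition \ref{prop:generator}. Let $E\subset\Q\otimes M$ be the $\Q$-span of the $d$ generators. By (\ref{eqn:euler}) and the lemma, we can fix $n$ with $\Phi(E_n)<0$. Let $\xi_k$ be the partition of $X$ that records which cube of side $1/k$ contains $x_e\in\T^d$.

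For finite $Q\subset G$, the projection of $X$ to $(\T^d)^{Q^{-1}}$ is a closed subgroup of dimension $D=\dim_\Q\sum_{q\in Q}q^{-1}E$. It meets $O(k^D)$ cubes of side $1/k$, and its Haar measure gives each of them mass $O(k^{-D})$. So $H(\xi_k^Q)=D\log k+O(1)$ as $k\to\infty$. Therefore $F(\xi_k^n)=\Phi(E_n)\log k+O(1)$. Since $\gamma\vee\xi_k^n$ generates $W_0\times X$, (\ref{eqn:bound}) gives
$$f(X)\le F(\gamma\vee\xi_k^n|\cB_{W_0})\le F(\xi_k^n)+2rH(\gamma).$$
The right side tends to $-\infty$ as $k\to\infty$.
\end{proof}

\section{$L^2$-torsion}\label{sec:torsion}

\begin{proof}[Proof of theorem \ref{thm:torsion}]
By corollary \ref{cor:det} and proposition \ref{prop:euler}, only the case $b_0(M)=b_1(M)=0$ remains. Write $M=R^d/A$. Then $\Q A$ has a basis of $d$ vectors that are independent over $\cD$. By lemma \ref{lem:saturation}, $\Q A\cap R^d=R^dh$ with $h$ nonsingular.

The submodule $L_0=R^dh/A$ is finitely generated, each of its elements has finite order, and $M/L_0=M_h$. Choose primes $p_1,\ldots,p_\ell$, not necessarily distinct, whose product annihilates $L_0$. Put $L_j=p_jL_{j-1}$ and $V_j=L_{j-1}/L_j$. Then $L_\ell=0$ and $V_j$ is an $\F_{p_j}G$-module. All these modules are finitely generated with $b_0=0$, so their duals have stable generators. Corollaries \ref{cor:modules} and \ref{cor:det} and proposition \ref{prop:euler} give
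\begin{equation}\label{eqn:formula}
f(\wh M)=\log\det h+\sum_{j=1}^\ell\chi(V_j)\log p_j.
\end{equation}

Suppose this is finite. Then each $V_j$ is a quotient of one finitely generated free $\F_{p_j}G$-module by another. So $V_j$ is acyclic, and $\rho^{(2)}(V_j)=\chi(V_j)\log p_j$ by (E). Hence $M$ is acyclic, in particular finitely presented, and (\ref{eqn:formula}) equals $\rho^{(2)}(M)$.

It remains to show that (\ref{eqn:formula}) is finite when $M$ is finitely presented. In that case $A$ is finitely generated, so $L_0$ is finitely presented. Let $L=R^c/B$ be any module with $B$ finitely generated, and let $p$ be prime. Then $L/pL$ is finitely presented over $\F_pG$. By (A), $(B+pR^c)/pR^c$ is a free $\F_pG$-module of finite rank. So $B+pR^c$ is an extension of finitely presented $R$-modules, and hence $pL=(B+pR^c)/B$ is finitely presented. By induction every $L_j$ and $V_j$ is finitely presented, so every $\chi(V_j)$ is finite.
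\end{proof}

\section{Measures of maximal $f$-invariant}\label{sec:max}

Fix a finitely generated module $M$ with $b_0(M)=0$. Let $X=\wh M$ and let $\gamma$ be as in proposition \ref{prop:generator}. We prove a conditional version of theorem \ref{thm:max}.

\begin{defn}
An {\bf observation} of $X$ consists of a system $\Omega$, an invariant $\sigma$-algebra $\cF\subset\cB_\Omega$ and an equivariant measurable map $x:\Omega\to X$. The law of $x$ need not be Haar measure. The observation {\bf determines} a submodule $L\subset M$ if $x(a)$ is $\cF$-measurable for every $a\in L$. Working on $W_0\times\Omega$, put
$$f(x|\cF):=f\big(\sigma(x)\vee\cF\vee\cB_{W_0}\,\big|\,\cF\vee\cB_{W_0}\big).$$
By proposition \ref{prop:generator} this is defined, and it can be computed from the partition $\gamma(w,x)$.
\end{defn}

\begin{thm}\label{thm:relmax}
For every submodule $L\subset M$ there is a submodule $L'$, with $L\subset L'\subset M$ and $f(\wh{M/L'})\ge0$, such that every observation that determines $L$ satisfies
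$$f(x|\cF)\le f(\wh{M/L'}).$$
\end{thm}

We show that a maximizing observation exists and that the sum of two independent maximizers is again a maximizer. This doubling argument is borrowed from proofs of Gaussian extremality [Lie90, GN14]. Convolution is used to reach Haar measure in [Be69] and, for subgroups of an algebraic action, in [Ha21].

Let $\cP$ be the compact space of Borel probability measures on $X$. For an observation, the conditional law of $x$ given $\cF$ is an equivariant map $\Omega\to\cP$. Its distribution $\Lambda$ is an invariant probability measure on $\cP$, which we call the {\bf law} of the observation. Every invariant $\Lambda$ occurs: take $\Omega=\cP\times X$ with the measure $d\kappa(x)\,d\Lambda(\kappa)$ and $\cF=\sigma(\kappa)$. For $a\in M$ put
$$\hat\kappa(a)=\int e^{2\pi ix(a)}\,d\kappa(x),\qquad c_\Lambda(a)=\int|\hat\kappa(a)|\,d\Lambda(\kappa).$$
Then $x(a)$ is $\cF$-measurable if and only if $c_\Lambda(a)=1$. As $c_\Lambda(a)$ is weak* continuous in $\Lambda$, the laws of the observations that determine $L$ form a compact set $\cK$.

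\begin{lem}\label{lem:usc}
The number $f(x|\cF)$ is an upper semi-continuous function $\theta(\Lambda)$ of the law of the observation.
\end{lem}

\begin{proof}
For finite $Q\subset G$, independence of $W_0$ and $\Omega$ gives
$$H(\gamma^Q|\cF\vee\cB_{W_0})=\int H_Q(\kappa)\,d\Lambda(\kappa),\quad\textrm{where}\quad H_Q(\kappa)=\int H_\kappa\big(\gamma^Q(w,\cdot)\big)\,dw.$$
Let $\kappa_n\to\kappa$ in $\cP$. Apply proposition \ref{prop:generator}(2) to the translates of $\kappa$. It shows that for a.e. $w$, the atoms of $\gamma^Q(w,\cdot)$ have $\kappa$-null boundaries. So their $\kappa_n$-measures converge to their $\kappa$-measures. By bounded convergence, $H_Q$ is continuous. Hence each $F(\gamma^n|\cF\vee\cB_{W_0})$ is a continuous function of $\Lambda$, and $\theta$ is their infimum.
\end{proof}

So $\theta$ attains its maximum $\theta_*<\infty$ on $\cK$. The constant map $x=0$ shows that $\theta_*\ge0$. Let $\cK_*$ be the compact set of maximizers.

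\begin{lem}\label{lem:doubling}
If $\Lambda_1,\Lambda_2\in\cK_*$ then there is $\Lambda\in\cK_*$ with $c_\Lambda=c_{\Lambda_1}c_{\Lambda_2}$.
\end{lem}

\begin{proof}
Take observations $(\Omega_i,\cF_i,x_i)$ with laws $\Lambda_i$. Work on $\Omega_1\times\Omega_2$ and put $\cF=\cF_1\vee\cF_2$. The pairs $(x_1,x_2)$ and $(x_1+x_2,x_2)$ generate the same $\sigma$-algebra. So (\ref{eqn:chain}) gives
$$f(x_1|\cF)+f\big(x_2|\cF\vee\sigma(x_1)\big)=f(x_1+x_2|\cF)+f\big(x_2|\cF\vee\sigma(x_1+x_2)\big).$$
By independence, the two observations on the left have laws $\Lambda_1$ and $\Lambda_2$. So the left side is $2\theta_*$. Both observations on the right determine $L$, so each term there is at most $\theta_*$. Therefore $f(x_1+x_2|\cF)=\theta_*$. The conditional law of $x_1+x_2$ given $\cF$ is $\kappa_1*\kappa_2$, where $\kappa_1,\kappa_2$ are independent with distributions $\Lambda_1,\Lambda_2$. Its distribution is the required $\Lambda$.
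\end{proof}

\begin{proof}[Proof of theorem \ref{thm:relmax}]
Choose $\Lambda\in\cK_*$ and let $L'=\{a\in M:c_\Lambda(a)=1\}$. For an observation with law $\Lambda$, this is the set of $a$ such that $x(a)$ is $\cF$-measurable. So it is a submodule containing $L$. By lemma \ref{lem:doubling} there are $\Lambda_n\in\cK_*$ with $c_{\Lambda_n}=c_\Lambda^n$. Let $\Lambda'\in\cK_*$ be a limit point. Then $c_{\Lambda'}$ is the indicator function of $L'$. Hence so is $|\hat\kappa|$, for $\Lambda'$-a.e. $\kappa$.

Consider $\cP\times X\times X$ with the invariant measure $d\kappa(x)\,d\kappa(x')\,d\Lambda'(\kappa)$, and let $\cF'=\sigma(\kappa,x')$. The conditional law of $x$ given $\cF'$ is $\kappa$, and $x'$ is $\cF'$-measurable. Thus
$$\theta_*=f(x|\cF')=f(x-x'|\cF').$$
The conditional law of $x-x'$ given $\cF'$ has Fourier coefficients $\hat\kappa(a)e^{-2\pi ix'(a)}$. Almost surely these equal $1$ for $a\in L'$ and $0$ otherwise. So this conditional law is Haar measure on $\wh{M/L'}$. The inclusion $\wh{M/L'}\to X$, with the trivial $\sigma$-algebra, is an observation with the same law. By lemma \ref{lem:usc}, $\theta_*=f(\wh{M/L'})$.
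\end{proof}

\begin{proof}[Proof of theorem \ref{thm:max}]
Stable generators exist by corollary \ref{cor:det}. Apply theorem \ref{thm:relmax} with $L=0$ to the identity map of $(X,\mu)$ and the trivial $\sigma$-algebra.
\end{proof}

\section{Limits of submodules}\label{sec:limit}

We first prove theorem \ref{thm:limit} under the assumption $b_0(M)=0$, and then show that this assumption always holds.

\begin{lem}\label{lem:directed}
If $b_0(M)=0$ then $\cS(M)$ is directed and its union is $M$.
\end{lem}

\begin{proof}
The set $\cS(M)$ is closed under sums, since $L_1+L_2$ is a quotient of $L_1\oplus L_2$. Let $a\in M$. Tensor products commute with direct limits, so $a$ lies in a finitely generated submodule $M'=R^d/A$ and has image zero in $\cD\otimes_RM'=\cD^d/\cD A$. Thus $a\in L:=(\cD A\cap R^d)/A$. By lemma \ref{lem:saturation}, $L=R^mh/A$, where the rows of $h$ are a $\cD$-basis of $\cD A$. So $L$ is finitely generated and $\cD\otimes_RL=\cD^mh/\cD A=0$.
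\end{proof}

\begin{prop}\label{prop:limit}
The formula of theorem \ref{thm:limit} holds if $\wh M$ has a stable generator and $b_0(M)=0$.
\end{prop}

\begin{proof}
Let $(W,\alpha)$ be a stable generator. We may assume that $W_0$ is a direct factor of $W$. For $L\in\cS(M)$, let $\cB_L$ be the pullback of $\cB_{W\times\wh L}$ to $\Omega=W\times\wh M$. By proposition \ref{prop:generator}, $\cB_L$ is finitely generated over $\cB_W$, and $f(\cB_L|\cB_W)=f(\wh L)$. So by (\ref{eqn:chain}),
\begin{equation}\label{eqn:tail}
f(\wh M)=f(\wh L)+f(\alpha|\cB_L).
\end{equation}
By lemma \ref{lem:directed}, the $\cB_L$ increase to $\cB_\Omega$. Write $c(L_0)=\inf\{f(\wh L):L_0\subset L\in\cS(M)\}$.

Given $\epsilon>0$, choose $L_0$ with $H(\alpha|\cB_{L_0})<\epsilon$. Then (\ref{eqn:bound}) and (\ref{eqn:tail}) give $f(\wh M)\le f(\wh L)+\epsilon$ for all $L\supset L_0$. Hence $f(\wh M)\le\sup_{L_0}c(L_0)$.

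For the reverse inequality, fix any $L_0\in\cS(M)$.

{\bf Claim:} If $L_0\subset L\in\cS(M)$ and $\xi$ is a finite $\cB_L$-measurable partition, then
\begin{equation}\label{eqn:claim}
c(L_0)\le f(\wh{L_0})+F(\xi|\cB_{L_0}).
\end{equation}

To see this, let $\cF=\cB_{L_0}\vee\xi^G$ and let $x:\Omega\to\wh L$ be the projection. This is an observation of $\wh L$ that determines $L_0$. By (\ref{eqn:indep}), $f(x|\cF)=f(\cB_L|\cF)$. Theorem \ref{thm:relmax}, applied to $L_0\subset L$, provides an intermediate submodule $L'$ with $f(\wh{L/L'})\ge0$ and $f(\cB_L|\cF)\le f(\wh{L/L'})$.

By theorem \ref{thm:torsion}, $L/L'$ is finitely presented and $b_1(L/L')=0$. The first fact implies that $L'$ is finitely generated. The second, with the exact sequence
$$\Tor_1^R(\cD,L/L')\to\cD\otimes_RL'\to\cD\otimes_RL=0,$$
implies $b_0(L')=0$. So $L'\in\cS(M)$ and $f(\wh{L'})\ge c(L_0)$. Corollary \ref{cor:modules}, and (\ref{eqn:chain}) applied to $\cB_W\subset\cB_{L_0}\subset\cF\subset\cB_L$, now give
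\begin{eqnarray*}
f(\wh{L'})+f(\wh{L/L'})=f(\wh L)&=&f(\wh{L_0})+f(\xi|\cB_{L_0})+f(\cB_L|\cF)\\
&\le&f(\wh{L_0})+F(\xi|\cB_{L_0})+f(\wh{L/L'}).
\end{eqnarray*}
Cancelling the real number $f(\wh{L/L'})$ proves the claim.

As $L$ varies, the partitions in the claim are dense among all finite-entropy partitions of $\Omega$ for the Rohlin distance $H(\xi|\xi')+H(\xi'|\xi)$. The function $F(\cdot|\cB_{L_0})$ is $(4r-1)$-Lipschitz for this distance. So (\ref{eqn:claim}) holds for $\xi=\alpha^n$. Letting $n\to\infty$ and using (\ref{eqn:tail}) gives $c(L_0)\le f(\wh M)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:limit}]
It remains to rule out $b_0(M)>0$. Suppose it holds, and replace $M$ by its image in $\cD\otimes_RM$. This does not change $\cD\otimes_RM$. By corollary \ref{cor:modules}, $\wh M$ still has a stable generator $(W,\alpha)$. Choose a finite or infinite $\cD$-basis $a_1,a_2,\ldots$ of $\cD\otimes_RM$ consisting of elements of $M$, and let $P=\bigoplus_iRa_i$. Then $b_0(M/P)=0$.

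We claim that $f(\wh L)\ge0$ for every $L\in\cS(M/P)$. Lift a finite generating set of $L$ to $M$, and choose $k$ so that the lifts lie in $\cD a_1+\cdots+\cD a_k$. Let $M'=R^d/A$ be the module generated by the lifts and $a_1,\ldots,a_k$. Then $L\cong M'/(Ra_1+\cdots+Ra_k)$.

The map $R^d\to M'$ extends to a $\cD$-linear surjection $\cD^d\to\cD a_1+\cdots+\cD a_k$ that vanishes on $\cD A$. Hence $A=\cD A\cap R^d$ and $\dim_\cD\cD A\le d-k$. By lemma \ref{lem:saturation}, $A$ is generated by at most $d-k$ elements. So $L$ has a presentation with $d$ generators and at most $d$ relations. Since $b_0(L)=0$, the presentation matrix is square and nonsingular. The claim follows from corollary \ref{cor:det} and (D).

By corollary \ref{cor:modules}, $\wh{M/P}$ has a stable generator. Proposition \ref{prop:limit} and the claim give $f(\wh{M/P})\ge0$. For a prime $p$, let $P_p=Rpa_1\oplus\bigoplus_{i>1}Ra_i$. Then $P/P_p\cong\F_pG$, so corollary \ref{cor:modules} gives
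$$H(\alpha)\ge f(\wh{M/P_p})=\log p+f(\wh{M/P})\ge\log p.$$
This is false for large $p$.
\end{proof}

\section{Examples}\label{sec:examples}

Let $I\subset R$ be the augmentation ideal. It is free of rank $r$.

\subsection{The harmonic model}

The module $\Z=R/I$ has $b_0=0$ and $b_1=r-1$. Its dual is $\T$ with the trivial action. This system has no countable generating partition, but it has a stable generator and $f(\T)=-\infty$.

Let $\Delta=2r-\sum_{s\in S}s$. Then $\wh{M_\Delta}$ is the group of harmonic functions $G\to\T$, and its $f$-invariant is the real number $\log\det\Delta$. It contains $\T$ as the constants. By theorem \ref{thm:yuz}, the quotient $\wh{M_\Delta}/\T$ cannot have a stable generator. So the hypothesis on $\cG/\cN$ in that theorem does not follow from the hypothesis on $\cG$.

\subsection{A rectangular presentation}

Let $0\ne h\in R$, let $p$ be prime and let $M=R/(I+pR)h$. The submodule $Rh/(I+pR)h$ is the trivial module $\F_p$, and the quotient is $M_h$. So
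$$f(\wh M)=\rho^{(2)}(M)=\log\det h-(r-1)\log p.$$
The subgroup $\wh{M_h}$ has a strictly larger $f$-invariant than $\wh M$.

\subsection{An infinitely generated module}

Let $\Z_2$ be the $2$-adic integers and let $\cN=\Z_2^{G/\langle s_1\rangle}$. Every open subgroup contains the invariant subgroup $2^n\cN$ for some $n$. So no partition into cosets of an open subgroup generates, and [BG14] does not apply to $\cN$. As a system, $\cN$ is isomorphic to $\T^{G/\langle s_1\rangle}=\wh{M_{s_1-1}}$. Hence it has a stable generator and $f(\cN)=\log\det(s_1-1)=0$. By theorem \ref{thm:skew}, $f(X\times_\phi\cN)=f(X)$ for every cocycle $\phi$ such that both sides are defined.

\end{document}
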